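\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\infl}{\operatorname{inf}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\lrar}{\longrightarrow}

\begin{document}

\title{Finite generation of the Bass module and a question of Lescot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
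Let $(R,\fm,k)$ be a commutative noetherian local ring. Lescot's invariant
$\sigma(R)$ is the point from which the minimal free covers of the syzygies of
every finitely generated module induce the zero map on $\Ext^*_R(k,-)$. Lescot
asked whether it is always finite. We show that it is not. Over any field there
is an algebra with $\fm^3=0$ and a single cyclic module for which infinitely many
of these covers induce nonzero maps. The cause is that $\Ext^*_R(k,R)$ is not
finitely generated over $\Ext^*_R(k,k)$. For every local ring $R$ we prove that
$\sigma(R[t]/(t^2))$ is one more than the supremum of the degrees of the minimal
generators of $\Ext^*_R(k,R)$. We also give a family of algebras of dimension
$44$ on which $\sigma$ takes every value in $\{1,2,\dots,\infty\}$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The Bass numbers of a module over a local ring, which go back to \cite{Bass},
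measure its minimal injective resolution in the way that the Betti numbers
measure its minimal free resolution. In a paper published in 1986, Lescot
\cite{Lescot} related the two by studying the Bass numbers of syzygy modules.
We answer a question left open in that work: do the Bass numbers of high
syzygies always obey the simplest possible recursion?

Let $R$ be a local ring with residue field $k$, and let $M$ be a finitely
generated $R$-module with minimal free resolution $F$ and syzygies $\Omega^nM$.
Write $I^M(s)=\sum_i\dim_k\Ext^i_R(k,M)s^i$ for the Bass series, and
$\beta_n(M)$ for the rank of $F_n$. The exact sequence
$0\to\Omega^{n+1}M\to F_n\to\Omega^nM\to0$ gives a coefficientwise inequality
\begin{equation}\label{eq:recursion}
I^{\Omega^{n+1}M}(s)\ \le\ s\,I^{\Omega^nM}(s)+\beta_n(M)\,I^R(s).
\end{equation}
Equality holds exactly when $F_n\to\Omega^nM$ induces zero on $\Ext_R^*(k,-)$.
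Let $\sigma(M)$ be the least integer $m\ge0$ such that equality holds for all
$n\ge m$, or $\infty$ if there is none. The \emph{Lescot invariant} $\sigma(R)$ of
the ring is the supremum of $\sigma(M)$ over all finitely generated modules.
Equivalent descriptions are recalled in Proposition \ref{prop:forms}.

\begin{question}[Lescot]\label{question}
Is $\sigma(R)$ finite for every local ring $R$?
\end{question}

Lescot proved finiteness for Gorenstein rings and for Golod rings. The question
was taken up again by Iyengar, Maitra and Tribone \cite{IMT}, who interpreted it
in terms of the map from ordinary cohomology to stable cohomology, the extension
of Tate cohomology to arbitrary rings \cite{AV}. They showed that $\sigma(R)$ is
finite whenever the \emph{Bass module} $\Ext^*_R(k,R)$ is finitely generated over
$\Ext_R^*(k,k)$, and so obtained a positive answer for many further classes of
rings. We know of no earlier example with $\sigma(R)=\infty$.

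Our results go in two directions. First, the answer to Question \ref{question} is
negative, even if the bound is allowed to depend on the module. Over an arbitrary
field we construct a local algebra with Hilbert function $(1,10,11)$ and a cyclic
module $M$ with $\sigma(M)=\infty$ (Theorem \ref{thm:main}). Second, the criterion
of \cite{IMT} becomes exact after a variable of square zero is adjoined. For any
local ring $R$, the invariant $\sigma(R[t]/(t^2))$ is one more than the supremum of
the degrees of the minimal generators of the Bass module of $R$ (Theorem
\ref{thm:formula}). We deduce that the finite values of $\sigma$ are not bounded
by any function of the length of the ring (Theorem \ref{thm:family}).

The method has parallels in the work of Carlson, Chebolu and Min\'a\v{c}
\cite{CCM} on Tate cohomology of finite groups, where the finite generation of a
cohomology module is tied to the maps that vanish on it. They disprove finite
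generation by bounding the degrees that a finite set of generators can reach, by
carrying such information through exact sequences, and by detecting classes that
are out of reach on restriction to a subalgebra. We too use degree bounds, with an
auxiliary grading alongside the cohomological one. Our rings are built on a
tensor product of two algebras with radical square zero. The bad homological
behavior of modules over such a product was found by Roos \cite{Roos}, and it
parallels Stallings' example in a product of free groups \cite{Stallings}.

Section \ref{sec:ghosts} restates the question in terms of ghost maps. Section
\ref{sec:truncations} gives a criterion for $\sigma(M)$ to be infinite and
describes the Bass modules of the rings we use. The counterexample is in Section
\ref{sec:example}, and the exact formula is in Section \ref{sec:finite}.

All local rings are commutative and noetherian, and modules over them are finitely
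generated unless they occur in an injective resolution. For a module or complex
$L$ we write $\CH(L)=\CH_R(L)=\Ext^*_R(k,L)$. Composition makes this a graded right
module over $\CE_R=\CH_R(k)$, and we set $\CB_R=\CH_R(R)$. A homogeneous element of
a graded $\CE_R$-module $T$ is \emph{decomposable} if it lies in $T\cdot\CE_R^{>0}$,
and \emph{indecomposable} otherwise. Unadorned tensor products are over $k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ghosts and syzygies}\label{sec:ghosts}

By analogy with \cite{CCM}, call a map a \emph{ghost} if it induces zero on $\CH$.
Thus $\sigma(M)\le m$ means that $F_n\to\Omega^nM$ is a ghost for all $n\ge m$. In
this section we express that condition inside the single module $\CH(M)$. The
material is known \cite{Lescot,IMT}, and we give the short proofs.

Let $F_{<n}$ be the subcomplex of $F$ in degrees less than $n$, and put
\[
U_n(M)=\operatorname{Im}\big(\CH(F_{<n})\to\CH(M)\big),\qquad
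U(M)=\bigcup_{n\ge0}U_n(M).
\]
These are $\CE_R$-submodules of $\CH(M)$. The quotient $F/F_{<n}$ resolves
$\Sigma^n\Omega^nM$, so $U_n(M)$ is the kernel of the iterated connecting map
\[
\delta_n\colon\Ext_R^*(k,M)\lrar\Ext_R^{*+n}(k,\Omega^nM).
\]
The colimit of the targets is the stable cohomology of $M$, and the elements of
$U(M)$ are called \emph{unstable}.

If $G$ is a complex of free modules in degrees $0,\dots,n-1$, then any chain map
$G\to M$ lifts to $F_{<n}$, so it carries $\CH(G)$ into $U_n(M)$. In particular,
$U_n(M)$ can be computed from any free resolution of $M$.

\begin{lemma}\label{lem:seq}
For every $n\ge0$ there is an exact sequence of $\CE_R$-modules
\[
0\lrar\CH(F_{<n})\lrar\CH(F_{<n+1})\lrar\CH(\Sigma^nF_n)\lrar0 .
\]
\end{lemma}

\begin{proof}
Let $I$ be an injective resolution of $R$. For a bounded complex $P$ of finitely
generated free modules, $\CH(P)$ is the cohomology of
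\[
\Hom_R(k,I\otimes_RP)\cong\Hom_R(k,I)\otimes_RP .
\]
The maximal ideal annihilates $\Hom_R(k,I)$. So if $P$ is minimal, this complex is
the direct sum of the complexes $\Hom_R(k,I)\otimes_R\Sigma^iP_i$. Hence the
connecting maps vanish in the long exact sequence of
$0\to F_{<n}\to F_{<n+1}\to\Sigma^nF_n\to0$. The other maps are $\CE_R$-linear by
naturality.
\end{proof}

\begin{prop}\label{prop:forms}
The cover $F_n\to\Omega^nM$ is a ghost if and only if $U_{n+1}(M)=U_n(M)$.
Consequently, for $m\ge0$ the following are equivalent.
\begin{enumerate}
\item $\sigma(M)\le m$.
\item $U_m(M)=U(M)$.
\item $U(\Omega^mM)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $F_{<n+1}\to F/F_{<n}$ factors through $F$ and also through
$\Sigma^nF_n$. By the surjectivity in Lemma \ref{lem:seq}, the image of
$\CH(F_n)\to\CH(\Omega^nM)$ is therefore $\delta_n(U_{n+1}(M))$. This is a shift of
$U_{n+1}(M)/U_n(M)$, which gives the first statement and the equivalence of (1)
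and (2). Applied to $\Omega^mM$, that equivalence says that (3) holds exactly when
$\sigma(\Omega^mM)=0$, and this is (1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modules with finitely generated truncations}\label{sec:truncations}

Suppose that $R$ is graded by the nonnegative integers and that its maximal ideal
is homogeneous. We call this grading the \emph{weight}, and reserve the word
\emph{degree} for homological and cohomological degrees. If $M$ is graded, then
$\CH(M)$ is bigraded: a class has weight $w$ if it is represented by a map that
raises weights by $w$. The minimal resolution of $k$ lies in nonnegative weights,
so $\CE_R$ lies in nonpositive weights. Thus multiplication by $\CE_R$ never raises
the weight of a class.

\begin{defi}
A bigraded $\CE_R$-module has \emph{finitely generated truncations} if it has a set
of bihomogeneous generators such that, for each integer $w$, only finitely many
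of them have weight at least $w$.
\end{defi}

This condition resembles the boundedness condition in \cite[\S3]{CCM}.

\begin{lemma}\label{lem:trunc}
The class of modules with finitely generated truncations is closed under shifts,
quotients and extensions. If $T$ is in this class and $w$ is an integer, then all
elements of $T$ of weight $w$ and sufficiently large degree are decomposable.
\end{lemma}

\begin{proof}
Shifts and quotients are clear. An extension is generated by generators of the
submodule together with lifts of generators of the quotient. An element of weight
$w$ is an $\CE_R$-linear combination of the finitely many generators of weight at
least $w$, so it is decomposable once its degree exceeds all of theirs.
\end{proof}

\begin{prop}\label{prop:criterion}
Assume that $\CB_R$ has finitely generated truncations, and let $M$ be a graded
module. Suppose that $U(M)$ contains elements of one fixed weight and of
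arbitrarily large degree that are indecomposable in $\CH(M)$. Then
$\sigma(M)=\infty$.
\end{prop}

\begin{proof}
Take $F$ to be graded. Each $\CH(\Sigma^iF_i)$ is a finite direct sum of shifts of
$\CB_R$. By Lemmas \ref{lem:seq} and \ref{lem:trunc}, the module $\CH(F_{<n})$ has
finitely generated truncations for every $n$, and so does its quotient $U_n(M)$.
Hence $U_n(M)$ omits those of the given elements that have sufficiently large
degree. So $U_n(M)\ne U(M)$ for all $n$, and Proposition \ref{prop:forms} applies.
\end{proof}

To use the criterion we need rings whose Bass modules have known generators. Let
$S$ be a local ring, let $N$ be an $S$-module, and let $R=S\ltimes N$ be the
trivial extension, in which $N$ is an ideal of square zero. The ring maps
$R\to S$ and $S\to R$ give natural maps
\[
\infl\colon\CH_S(L)\to\CH_R(L),\qquad \res\colon\CH_R(L')\to\CH_S(L')
\]
for an $S$-complex $L$ and an $R$-complex $L'$. Both respect products, and
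$\res\circ\infl$ is the identity. The first part of the next lemma is a standard
property of algebra retracts; compare \cite{Levin}.

\begin{lemma}\label{lem:retract}
Let $L$ be an $S$-module, viewed as an $R$-module through $R\to S$.
\begin{enumerate}
\item The $\CE_R$-module $\CH_R(L)$ is generated by $\infl\CH_S(L)$.
\item Suppose that $L$ is an $R$-submodule of $L'$ and a direct summand of $L'$
over $S$. Then $\CH_S(L)\to\CH_R(L)\to\CH_R(L')$ takes indecomposable elements to
indecomposable elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Resolving $S$ minimally over $R$ gives an isomorphism
$S\otimes_R^{\mathbf L}k\cong\bigoplus_{i\ge0}\Sigma^ik^{r_i}$ in the derived
category of $R$, with each $r_i$ finite. Since $S\to R\to S$ is the identity,
restriction along $S\to R$ gives such an isomorphism in the derived category of
$S$. A class in $\Ext^n_R(k,L)$ is adjoint to a map
$S\otimes^{\mathbf L}_Rk\to\Sigma^nL$ over $S$. This map vanishes on the summands
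with $i>n$, so it is a finite sum of composites
$S\otimes^{\mathbf L}_Rk\to\Sigma^ik\to\Sigma^nL$. The adjoint of such a composite
is the product of an inflated class with an element of $\CE_R$. This proves (1).

The map in (2) has a left inverse, namely restriction followed by the projection
$\CH_S(L')\to\CH_S(L)$. This left inverse takes decomposable elements to
decomposable elements.
\end{proof}

From now on $S$ is the following algebra over an arbitrary field $k$:
\begin{equation}\label{eq:S}
S=A\otimes A',\qquad A=k[x,y,z]/(x,y,z)^2,\qquad A'=k[x',y',z']/(x',y',z')^2 .
\end{equation}
Its maximal ideal $\fn$ satisfies $\fn^3=0$, and its Hilbert function is $(1,6,9)$.
For each variable $r$ introduce a dual letter $r^*$ of degree one, and write
$X=x^*$, $X'=(x')^*$, and so on. Let $E$ be the algebra generated by these six
letters, subject only to the relations that every unprimed letter anticommutes
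with every primed letter. It has a basis of monomials $\alpha\beta$, where $\alpha$
is a word in $X,Y,Z$ and $\beta$ is a word in $X',Y',Z'$.

The algebra $S$ is Koszul, being a tensor product of Koszul algebras, and $E$ is
its quadratic dual. The Koszul resolution of $k$ \cite{Priddy} identifies $\CE_S$
with $E$, and identifies $\CH_S(L)$ with the cohomology of
\begin{equation}\label{eq:complex}
L\otimes E,\qquad d(m\otimes w)=\sum_r rm\otimes r^*w,
\end{equation}
where $r$ runs over the six variables. Up to sign, $\CE_S$ acts by right
multiplication. For a bounded complex $L$ one takes the total complex.

\begin{prop}\label{prop:bass}
Let $N$ be an $S$-module with $\fn^2N=0$, and let $R=S\ltimes N$. Then $\CB_R$ is
generated by $\fn^2\subseteq\Hom_R(k,R)$ together with the image of
$\CH_S(N)\to\CB_R$. The latter map takes indecomposable elements to indecomposable
elements.
\end{prop}

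\begin{proof}
For $L=S$, the complex \eqref{eq:complex} is the tensor product of the analogous
complexes for $A$ and $A'$. In the complex for $A$, the differential maps
$1\otimes k\langle X,Y,Z\rangle$ injectively to $(x,y,z)\otimes k\langle X,Y,Z\rangle$
and vanishes on the latter. By the K\"unneth formula, every class in $\CH_S(S)$ is
represented in $\fn^2\otimes E$. So $\CH_S(S)$ is generated by $\fn^2$, and by Lemma
\ref{lem:retract}(1) so is $\CH_R(S)$.

The hypothesis on $N$ puts $\fn^2$ in the socle of $R$, so these generators lift to
$\CB_R$. The first statement now follows from the exact sequence
$\CH_R(N)\to\CB_R\to\CH_R(S)$ and Lemma \ref{lem:retract}(1). The second is Lemma
\ref{lem:retract}(2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A cyclic module with infinite Lescot invariant}\label{sec:example}

In this section we arrange for the Bass module to have generators indexed by the
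words $(XY)^j$. Only the letter $Y$ will carry weight, so these generators have
distinct weights. A periodic complex will then erase the $Y$'s and produce
unstable classes indexed by the words $X^j$, all of the same weight.

Let $N$ be the $S$-module with basis $u,v,a,b,e,f$ in which
\begin{equation}\label{eq:N}
xu=e,\quad x'u=f,\qquad yv=f,\quad y'v=e,\qquad za=e,\qquad z'b=e,
\end{equation}
and all other products of a variable with a basis vector are zero. Any product of
two variables acts as zero, so this does define a module, and $\fn^2N=0$. Put
\[
R=S\ltimes N,\qquad M=R/(y-y')R,\qquad \overline N=N/(y-y')N .
\]
The module $\overline N$ is obtained from $N$ by identifying $f$ with $e$. It is an
$R$-submodule of $M$ and a direct summand of $M$ over $S$.

Give weight $1$ to $y,y',u,a,b,e,f$ and weight $0$ to $x,z,x',z',v$. The equations
\eqref{eq:N} are homogeneous, so $R$ and $M$ are graded. The letters $Y$ and $Y'$
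have weight $-1$, and the other four letters have weight $0$.

\begin{lemma}\label{lem:cycles}
The $E$-module $\CH_S(N)$ is generated by $e\otimes1$, $f\otimes 1$ and cycles
$c_j$ for $j\ge0$. The cycle $c_j$ lies in $\langle u,v,a,b\rangle\otimes E$, it
has degree $2j+1$ and weight $1-j$, and its $b$-component is $b\otimes(XY)^jZ$.
Consequently, $\CB_R$ has finitely generated truncations.
\end{lemma}

\begin{proof}
The differential of $N\otimes E$ vanishes on $\langle e,f\rangle\otimes E$, and
\begin{align*}
d(u\otimes w)&=e\otimes Xw+f\otimes X'w, & d(a\otimes w)&=e\otimes Zw,\\
d(v\otimes w)&=f\otimes Yw+e\otimes Y'w, & d(b\otimes w)&=e\otimes Z'w .
\end{align*}
So we need only find the cycles in $\langle u,v,a,b\rangle\otimes E$.

Form a directed graph whose vertices $(e,\alpha,\beta)$ and $(f,\alpha,\beta)$
stand for the basis elements $e\otimes\alpha\beta$ and $f\otimes\alpha\beta$.
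Regard $u\otimes\alpha\beta$ and $v\otimes\alpha\beta$ as arrows
\[
(e,X\alpha,\beta)\lrar(f,\alpha,X'\beta)\qquad\text{and}\qquad
(f,Y\alpha,\beta)\lrar(e,\alpha,Y'\beta).
\]
Call $b\otimes\alpha\beta$ an \emph{entrance} at $(e,\alpha,Z'\beta)$, and call
$a\otimes\alpha\beta$ an \emph{exit} at $(e,Z\alpha,\beta)$. Then $d$ sends an arrow
to a signed sum of its two ends, and sends an entrance or exit to its vertex, up
to sign.

The first letter of the unprimed word shows that a vertex has at most one outgoing
arrow or exit in all. The first letter of the primed word shows the same for
incoming arrows and entrances. Arrows shorten the unprimed word and preserve the
total length. So each component of the graph is a finite directed path, possibly
with an entrance at its first vertex and an exit at its last. Comparing
coefficients at successive vertices, we see that a component supports a nonzero
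cycle exactly when it has both an entrance and an exit. The cycle is then unique
up to a scalar, and it involves the entrance.

A component has both precisely when its first vertex has the form
$(e,(XY)^jZ\alpha,Z'\beta)$. Let $c_j$ be the cycle for which $\alpha$ and $\beta$
are empty, scaled so that the entrance $b\otimes(XY)^jZ$ has coefficient $1$. It is
bihomogeneous, of the same degree and weight as that entrance. The cycle for
general $\alpha$ and $\beta$ is $c_j\alpha\beta$. This proves the statements about
$\CH_S(N)$, and the last one follows from Proposition \ref{prop:bass}.
\end{proof}

Fix $j\ge0$. Since $(y+y')(y-y')=0$, there is a complex $G$ of free $S$-modules
with
\[
G_i=Sg_i\quad(0\le i\le j),\qquad \partial g_i=\big(y+(-1)^iy'\big)g_{i-1},
\]
where $g_{-1}=0$. Reduction modulo $y-y'$ in degree zero is a chain map
$N\otimes_SG\to\overline N$.

\begin{lemma}\label{lem:erase}
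The image of $\CH_S(N\otimes_SG)\to\CH_S(\overline N)$ contains the class of a cycle
$\overline c_j$ of degree $j+1$ and weight $1$ whose $b$-component is
$\pm\, b\otimes X^jZ$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the vector space with basis $g_0,\dots,g_j$, where $g_i$ has
cohomological degree $-i$. Define operators on $\Gamma$ by $\tau g_i=g_{i-1}$ and
$\rho g_i=(-1)^ig_i$, so that $\rho^2=1$ and $\tau\rho=-\rho\tau$. Let each letter
act on $E$ by left multiplication, and define operators on $\Gamma\otimes E$ by
\[
\widetilde Y=\rho\otimes Y+\tau\otimes1,\qquad
\widetilde{Y'}=\rho\otimes Y'+\tau\rho\otimes1,\qquad
\widetilde W=\rho\otimes W\quad(W=X,Z,X',Z').
\]
The total complex that computes $\CH_S(N\otimes_SG)$ is $N\otimes(\Gamma\otimes E)$
with differential $\sum_r r\otimes\widetilde{r^*}$.

The operators $\rho$, $\tau$ and $\tau\rho$ anticommute in pairs. Hence each of
$\widetilde X,\widetilde Y,\widetilde Z$ anticommutes with each of
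$\widetilde{X'},\widetilde{Y'},\widetilde{Z'}$, and the six operators define a left
action $*$ of $E$ on $\Gamma\otimes E$. The map
\[
N\otimes E\lrar N\otimes(\Gamma\otimes E),\qquad
m\otimes w\longmapsto m\otimes\big(w*(g_j\otimes1)\big)
\]
therefore commutes with the differentials, and it lowers degrees by $j$. It takes
$c_j$ to a cycle of degree $j+1$. Let $\overline c_j\in\overline N\otimes E$ be the
image of that cycle, which is the reduction of its $g_0$-component.

To pass from $g_j$ to $g_0$, exactly $j$ letters of a monomial $w$ must act through
$\tau$ or $\tau\rho$. So the $g_0$-component of $w*(g_j\otimes1)$ is zero if $w$ has
fewer than $j$ letters from $\{Y,Y'\}$. If $w$ has exactly $j$ such letters, then
the component is obtained, up to sign, by erasing them. Since $c_j$ has weight
$1-j$, the monomials in its $v$-component have $j-1$ such letters, and those in its
$u$-, $a$- and $b$-components have exactly $j$. Thus $\overline c_j$ involves only
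$u,a,b$ and monomials free of $Y$ and $Y'$. It has weight $1$, and its
$b$-component is as stated.
\end{proof}

\begin{lemma}\label{lem:indec}
The class of $\overline c_j$ is indecomposable in $\CH_S(\overline N)$.
\end{lemma}

\begin{proof}
Form the graph of $\overline N\otimes E$ as in Lemma \ref{lem:cycles}, with $f$
identified with $e$. For the same reasons as before, its components are finite
directed paths, and only those with an entrance and an exit support cycles. The
path with entrance $b\otimes X^i$ runs from $(e,X^i,Z')$ to
$(e,\varnothing,(X')^iZ')$ and has no exit. So no cycle involves $b\otimes X^i$, for
any $i\ge0$.

Consider the linear form on $\overline N\otimes E$ that takes the coefficient of
$b\otimes X^jZ$. It vanishes on boundaries, which lie in $e\otimes E$. The proper
left factors of $X^jZ$ are powers of $X$, so the form also vanishes on $cw$
whenever $c$ is a cycle and $w$ is a monomial of positive degree. Its value on
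$\overline c_j$ is $\pm1$.
\end{proof}

These three lemmas answer Question \ref{question}.

\begin{thm}\label{thm:main}
Let $k$ be any field, and let $R=S\ltimes N$ be defined by \eqref{eq:S} and
\eqref{eq:N}. Then $R$ is a local $k$-algebra with $\fm^3=0$ and Hilbert function
$(1,10,11)$, and the cyclic module $M=R/(y-y')R$ has $\sigma(M)=\infty$. Thus every
syzygy of $M$ has nonzero unstable cohomology, the inequality
\eqref{eq:recursion} fails to be an equality for infinitely many $n$, and
$\sigma(R)=\infty$.
\end{thm}

\begin{proof}
We have $\fm=\fn\oplus N$ and $\fm^2=\fn^2\oplus\langle e,f\rangle$, which gives the
statements about $R$. Let $\theta_j\in\CH_R(M)$ be the image of the class of
$\overline c_j$. It has degree $j+1$ and weight $1$, and it is indecomposable by
Lemmas \ref{lem:indec} and \ref{lem:retract}(2).

There is a commutative square of complexes of $R$-modules
\[
\begin{array}{ccc}
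N\otimes_SG&\lrar&\overline N\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
R\otimes_SG&\lrar&M .
\end{array}
\]
By Lemma \ref{lem:erase} and the naturality of inflation, $\theta_j$ is in the image
of $\CH_R(R\otimes_SG)$. As $R\otimes_SG$ is a complex of free modules in degrees
$0,\dots,j$, it follows that $\theta_j\in U_{j+1}(M)$. By Lemma \ref{lem:cycles} the
Bass module has finitely generated truncations, so Proposition
\ref{prop:criterion} gives $\sigma(M)=\infty$. The remaining statements follow from
Proposition \ref{prop:forms} and the definition of $\sigma$.
\end{proof}

\begin{rem}
The exponent in $\fm^3=0$ cannot be lowered. A local ring with $\fm^2=0$ is Golod,
so its invariant is finite by \cite{Lescot}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rings with finitely generated Bass modules}\label{sec:finite}

We return to an arbitrary local ring $R$. Let $g(R)$ be the supremum of the degrees
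of the indecomposable elements of $\CB_R$. The Bass module is nonzero, and it has
finite dimension in each degree. So $g(R)\ge0$, and $g(R)$ is finite exactly when
$\CB_R$ is finitely generated. We begin with the criterion of Iyengar, Maitra and
Tribone \cite{IMT}, in the numerical form that we need.

\begin{prop}\label{prop:upper}
For every local ring $R$ we have $\sigma(R)\le g(R)+1$.
\end{prop}

\begin{proof}
Let $F$ be the minimal resolution of a module $M$, and let $n>g(R)$. Then
$\CH(\Sigma^nF_n)$ is generated in negative degrees. By Lemma \ref{lem:seq},
$\CH(F_{<n+1})$ is generated by $\CH(F_{<n})$ and by elements of negative degree.
The latter map to zero in $\CH(M)$, so $U_{n+1}(M)=U_n(M)$.
\end{proof}

One variable of square zero is enough to turn this bound into an equality.

\begin{thm}\label{thm:formula}
Let $R$ be any local ring and let $Q=R[t]/(t^2)$. Then $g(Q)=g(R)$ and
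\[
\sigma(Q)=g(R)+1 .
\]
\end{thm}

\begin{proof}
Give $R$ weight $0$ and $t$ weight $1$. In this proof, $F$ denotes the minimal graded
resolution of $k$ over $Q$. The projection $Q\to Rt$ induces an isomorphism
$Q\cong\Hom_R(Q,Rt)$ of graded $Q$-modules. So adjunction gives
$\Hom_Q(F,Q)\cong\Hom_R(F,Rt)$ and $\CB_Q\cong\CB_R$. Under this isomorphism $\CE_Q$
acts through $\res\colon\CE_Q\to\CE_R$, which is surjective because $Q=R\ltimes R$.
Hence $g(Q)=g(R)$. Each component of $F$ of positive weight is a contractible
complex of $R$-modules, so
\begin{equation}\label{eq:weight}
\CB_Q\ \text{ is concentrated in weight }1 .
\end{equation}

By Proposition \ref{prop:upper}, it remains to show that $\sigma(Q)>j$ whenever
$\CB_Q$ has an indecomposable element $\xi$ of degree $j$. If $j=0$, this holds
because the free module $Q$ has $U(Q)=\CB_Q\neq0$. Assume that $j\ge1$, and represent
$\xi$ by a cocycle $F_j\to Q$ of weight $1$.

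Let $P$ be the complex with $P_i=\Hom_Q(F_{j-i},Q)$ for $0\le i\le j$, and put
$T=H_0(P)$. Then $H_i(P)=\Ext_Q^{j-i}(k,Q)$ for $i>0$, while $\Ext^j_Q(k,Q)$ is a
submodule of $T$ annihilated by the maximal ideal. Thus $\xi$ determines an element
$\overline\xi\in\Hom_Q(k,T)$ of weight $1$. We show that $\overline\xi$ lies in $U(T)$
but not in $U_j(T)$.

With the usual signs, a chain map $F\to P$ is the same thing as a cocycle $\gamma$
of degree $j$ on $F\otimes_QF_{<j+1}$ with values in $Q$. We normalize the signs so
that the induced map $k\to T$ is given by the restriction of $\gamma$ to
$F_0\otimes_QF_j$. The chain map lands in $P_{<j}$ exactly when $\gamma$ vanishes on
$F_j\otimes_QF_0$. Let $\iota_1,\iota_2\colon F\to F\otimes_QF$ be the inclusions of
$F\otimes_QF_0$ and $F_0\otimes_QF$.

Choose a chain map $\pi\colon F\otimes_QF\to F$ that lifts the identity of $k$. Then
$\pi\iota_2$ is homotopic to the identity. So the cocycle $\xi\pi$ gives a chain map
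$F\to P$ that induces $\overline\xi$, and $\overline\xi\in U_{j+1}(T)$.

Suppose that $\overline\xi\in U_j(T)$. Enlarge $P$ to a graded free resolution $K$ of
$T$ by successively adjoining generators to kill homology in positive degrees. By
\eqref{eq:weight}, the complex $P$ has no such homology in weights $\le0$, and
adjoining generators of positive weight does not change the complex in those
weights. So all the new generators can be taken to have positive weight. Then
$K_{<j}/P_{<j}$ is a bounded complex of free modules generated in positive weights.
By \eqref{eq:weight} again, $\CH_Q(K_{<j}/P_{<j})$ lies in weights $\ge2$. Hence
$\CH_Q(P_{<j})\to\CH_Q(K_{<j})$ is surjective in weight $1$, and $\overline\xi$ is
induced by a chain map $F\to P_{<j}$.

Let $\gamma$ be the corresponding cocycle. Its restriction to $F_0\otimes_QF_j$
differs from $\xi$ by a coboundary, so $\gamma$ also vanishes on the boundary of
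$F_0\otimes_QF_{j+1}$. Therefore $\gamma$ is a cocycle on all of $F\otimes_QF$. It
defines a map $k\otimes^{\mathbf L}_Qk\to\Sigma^jQ$ in the derived category with
$\gamma\iota_1=0$ and $\gamma\iota_2=\xi$.

Now $k\otimes_Q^{\mathbf L}k\cong\bigoplus_{i\ge0}\Sigma^ik^{r_i}$ with each $r_i$
finite, and $\gamma$ vanishes on the summands with $i>j$. The maps $\iota_1$ and
$\iota_2$ agree on $H_0$, so $\iota_2-\iota_1$ has zero component in the summand with
$i=0$. It follows that
\[
\xi=\gamma(\iota_2-\iota_1)\ \in\ \sum_{i=1}^j\Ext_Q^{j-i}(k,Q)\cdot\Ext^i_Q(k,k),
\]
contrary to the choice of $\xi$. Thus $U_j(T)\ne U(T)$, and $\sigma(T)>j$.
\end{proof}

\begin{cor}
The Bass module of a local ring $R$ is finitely generated over $\Ext^*_R(k,k)$ if
and only if $\sigma(R[t]/(t^2))$ is finite. \qed
\end{cor}

Our last result computes $\sigma$ on a family of rings. The use of a scalar of
infinite order to single out one degree is familiar from the examples of Jorgensen
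and \c{S}ega \cite{JS}. For $\lambda,\mu\in k^\times$, let $N_{\lambda,\mu}$ be the
module over the ring \eqref{eq:S} with basis $u,v,a,b,e,f$ in which
\[
xu=x'u=e,\qquad xv=f,\quad x'v=\lambda f,\qquad za=e+f,\qquad z'b=e+\mu f,
\]
and all other products of a variable with a basis vector are zero. Set
\[
Q_{\lambda,\mu}=(S\ltimes N_{\lambda,\mu})[t]/(t^2).
\]
This is a local $k$-algebra of dimension $44$.

\begin{thm}\label{thm:family}
Let $J=\{j\ge0:\mu\lambda^j=1\}$. Then $\sigma(Q_{\lambda,\mu})=1$ if $J$ is empty,
and $\sigma(Q_{\lambda,\mu})=2+\sup J$ otherwise. In particular, if $k^\times$ has an
element of infinite order, then $\sigma(Q_{\lambda,\mu})$ takes every value in
$\{1,2,\dots,\infty\}$.
\end{thm}

\begin{proof}
We find the cycles of $N_{\lambda,\mu}\otimes E$ that lie in
$\langle u,v,a,b\rangle\otimes E$. Up to sign, the monomials of $E$ are partitioned
into strings
\[
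m_i=X^i(X')^{j-i}\alpha\beta\qquad(0\le i\le j),
\]
indexed by the triples $(j,\alpha,\beta)$ in which $\alpha$ does not begin with $X$
and $\beta$ does not begin with $X'$. The differential of each basis element lies
in the span of the elements $e\otimes m_i$ and $f\otimes m_i$ of a single string, so
we may work with one string at a time.

The basis elements involving $u$ and $v$ that belong to a given string have
differentials, up to sign,
\[
e\otimes\big(m_{i+1}+(-1)^im_i\big)\quad\text{and}\quad
f\otimes\big(m_{i+1}+(-1)^i\lambda m_i\big)\qquad(0\le i<j).
\]
These are linearly independent. The quotient by their span has basis
$e\otimes m_0,\ f\otimes m_0$. In this quotient $e\otimes m_j=\varepsilon\,e\otimes m_0$
and $f\otimes m_j=\varepsilon\lambda^jf\otimes m_0$, with the same sign $\varepsilon$.

At most two other basis elements belong to the string. If $\alpha$ begins with $Z$,
there is one involving $a$, with differential $\pm(e+f)\otimes m_0$. If $\beta$
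begins with $Z'$, there is one involving $b$. Its differential is
$\pm(e+\mu f)\otimes m_j$, which equals $\pm(e+\mu\lambda^jf)\otimes m_0$ in the
quotient. So the string supports a nonzero cycle exactly when both are present and
$j\in J$. The cycle is then unique up to a scalar, and it involves both.

For $j\in J$, let $c_j$ be the cycle of the string $(j,Z,Z')$. It has degree $j+1$
and involves $b\otimes X^jZ$. The cycle of the string $(j,Z\alpha,Z'\beta)$ is
$c_j\alpha\beta$. Hence $\CH_S(N_{\lambda,\mu})$ is generated by $e\otimes1$,
$f\otimes1$ and these $c_j$. No cycle involves $b\otimes X^i$, so the second
paragraph of the proof of Lemma \ref{lem:indec} shows that each $c_j$ is
indecomposable. By Proposition \ref{prop:bass}, the number
$g(S\ltimes N_{\lambda,\mu})$ is $0$ if $J$ is empty and $1+\sup J$ otherwise. Theorem
\ref{thm:formula} now gives the formula.

Finally, let $\omega\in k^\times$ have infinite order. The pairs
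$(\lambda,\mu)=(1,\omega)$, $(\omega,\omega^{-j})$ and $(1,1)$ give the values $1$,
$j+2$ and $\infty$, respectively.
\end{proof}

\end{document}
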